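\documentclass[amsmath,amssymb,pra,onecolumn,nobibnotes]{revtex4-1}

\begin{document}

\title{Amplification limit of the weak value measurement with an arbitrary incoherent measuring device}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Postselection can move the pointer of a measuring device beyond the eigenvalues of the measured observable, even when the pointer is in a mixed state. The known limits on this amplification refer to a fixed number of levels or to a first-order expansion, and it has been argued that no limit survives as the number of levels grows. In this paper, we determine the largest mean excursion beyond the eigenvalues over all systems, postselections, and coupling strengths. For any pointer state of finite spread, it is given by an exact variational formula involving the minimum-phase delay of the momentum distribution. For a Gaussian beam with any degree of coherence, it equals the maximal delay to within two rms widths. The amplification is unlimited for Gaussian or exponential momentum tails, but limited for stretched-exponential and power-law tails. We also solve the case of exponential decoherence at every coupling strength and find the exact weak-coupling law for power-law tails, which include those caused by turbulence.
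\end{abstract}

\maketitle

\section{Introduction}

In a von Neumann measurement, the mean displacement of the pointer stays within the range of the eigenvalues of the measured observable. Aharonov, Albert, and Vaidman (AAV) found that this restriction disappears once the system is postselected: the pointer then follows the weak value, which can lie far outside that range \cite{AAV}. The effect comes from interference between slightly displaced copies of the pointer \cite{Duck}, and it has been used to detect very small beam displacements \cite{Hosten,Dixon}.

A pure pointer is not required \cite{Johansen}. Cho, Lim, Ra, and Kim calculated and measured the amplification for a two-level system and a pointer with Gaussian partial coherence, and found that it grows with the coherence length \cite{Cho}. Thermal pointers have also been studied \cite{Ferraz}. How large the amplification can be, however, is known only in part. Exact maxima are available for two levels \cite{Koike,Zhu}, and for any system if the evolution is expanded to first order \cite{DiLorenzo}. The shift is bounded for each observable with finitely many levels \cite{Lee}. The closest work to ours is that of Pang, Brun, Wu, and Chen \cite{Pang}, who expressed the maximum for a pure or mixed pointer as an eigenvalue of a matrix whose size is the number of levels. They found it to be independent of the coupling when the coupling is weak, and argued that it is infinite for infinitely many levels and a continuous pointer of full support. Many small translations can indeed be superposed to imitate a large one \cite{AAPV}. To our knowledge, it has remained open whether decoherence of the pointer can impose a limit that no system overcomes.

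In this paper, we show that it can, and we determine the limit. Equations~(\ref{kreininf}) and (\ref{exact}) give it exactly for every pointer state of finite spread, with no restriction on the dimension of the system or on the coupling. For a partially coherent Gaussian beam, Eq.~(\ref{twosigma}) reduces it to a single integral up to a fixed error, which yields a necessary and sufficient condition for the limit to be finite. The Gaussian coherence of Ref.~\cite{Cho} allows unlimited amplification, but an arbitrarily small fraction of particles scattered with power-law tails makes the limit finite, Eq.~(\ref{sqrtlog}). Finally, we obtain the limit at a prescribed coupling strength, exactly for exponential decoherence, Eq.~(\ref{bessel}), and asymptotically for power-law tails, Eqs.~(\ref{poly}) and (\ref{stable}).

\section{Theory}

\subsection{Amplification with a coherent measuring device}

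We first recall the AAV scheme, with $\hbar=1$ and no approximation. The system is prepared in $|\psi_{in}\rangle$, coupled to the pointer by $\hat U=\exp(-i\hat p\hat A)$, and postselected in $|\psi_f\rangle$. The eigenvalues $a_k$ of $\hat A$ lie in $[a_{\max}-L,a_{\max}]$, so that $L$ measures the coupling strength. With $x_k=a_{\max}-a_k$,
\begin{equation}
\langle\psi_f|\hat U|\psi_{in}\rangle=e^{-ia_{\max}\hat p}f(\hat p),\qquad
f(p)=\sum_k c_k e^{ix_kp},\qquad 0\le x_k\le L,
\end{equation}
where $c_k=\langle\psi_f|a_k\rangle\langle a_k|\psi_{in}\rangle$. We write $E_L$ for the space of all such finite sums, and $E_\infty$ for the union of these spaces. Up to normalization, every $f\in E_L$ is realized by some system.

If the pointer has the momentum wave function $g(p)$, then $\hat q=i\,d/dp$ gives its final mean position as
\begin{equation}
\langle q\rangle_f=a_{\max}+
\frac{\int|f|^2\,\mathrm{Re}(g^*ig')\,dp+\int|g|^2\,\mathrm{Re}(f^*if')\,dp}{\int|g|^2|f|^2\,dp}.
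\label{pure}
\end{equation}
Take $g$ real and $f=c_1+c_2e^{iLp}$, and put $\chi=\int g^2e^{iLp}dp$. The mean measured from the center of the spectrum is then $\frac L2(|c_1|^2-|c_2|^2)/[|c_1|^2+|c_2|^2+2\,\mathrm{Re}(c_1^*c_2\chi)]$. Its maximum exceeds $a_{\max}$ by
\begin{equation}
\frac L2\left[(1-|\chi|^2)^{-1/2}-1\right],
\label{qubit}
\end{equation}
which is the two-level limit familiar for a Gaussian pointer \cite{Zhu}.

\subsection{Amplification with an incoherent measuring device}

Now let the pointer be in any state $\rho=\sum_n\eta_n|g_n\rangle\langle g_n|$ with $\langle q^2\rangle<\infty$. Its momentum density $w=\sum_n\eta_n|g_n|^2$ is continuous and bounded, since $w'$ is integrable by the Schwarz inequality. Summing the numerator and the denominator of Eq.~(\ref{pure}) over $n$ gives
\begin{equation}
\langle q\rangle_f=a_{\max}+\frac{\langle f,\bar q f\rangle}{\|f\|^2}+s(f),\qquad
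s(f)=\frac{\mathrm{Re}\,\langle f,if'\rangle}{\|f\|^2}.
\label{mean}
\end{equation}
Here $\langle f_1,f_2\rangle=\int f_1^*f_2\,w\,dp$, $\|f\|^2=\langle f,f\rangle$, and $w\bar q=\sum_n\eta_n\mathrm{Re}(g_n^*ig_n')$.

The function $\bar q(p)$ is the mean of $q$ at fixed $p$ in the initial Wigner function. The term containing it only reweights a position--momentum correlation that was present before the measurement (compare Ref.~\cite{Jozsa}). It vanishes whenever the Wigner function is even in $q$, as it is for all the beams considered below. The displacement produced by the measurement is $a_{\max}+s(f)$, and we define the amplification limit as
\begin{equation}
\Delta_L=\sup_{0\ne f\in E_L}s(f),\qquad \Delta_\infty=\sup_L\Delta_L .
\end{equation}
This is the largest excursion beyond the top eigenvalue, and it is nonnegative and nondecreasing in $L$. The same number governs the bottom eigenvalue, because $f^\#(z)=e^{iLz}f(z^*)^*$ lies in $E_L$ and has $\|f^\#\|=\|f\|$ and $s(f^\#)=-L-s(f)$. A mixed preselection or an unsharp postselection gives a weighted average of values of $s$, and a bounded continuous spectrum gives a limit of such values. Neither raises the supremum.

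Two properties of $\Delta_L$ will be needed. First, $E_L$ is invariant under translations of $p$. The inequality $\mathrm{Re}\langle f,if'\rangle\le\Delta_L\|f\|^2$ therefore holds for every translate of $w$, and hence for every average of translates. If the pointer receives random momentum kicks with distribution $\nu$, it follows that
\begin{equation}
\Delta_L[w*\nu]\le\Delta_L[w],\qquad \Delta_L[w*\nu]\le\Delta_L[\nu],
\label{mono}
\end{equation}
where the second inequality, for $\nu$ with a density, follows by exchanging roles. Thus such decoherence never raises the limit, and the environment sets a bound that holds for every initial pointer.

Second, $f_t(p)=f(p+it)$ stays in $E_L$ and obeys $\partial_tf_t=if_t'$. Hence $\frac{d}{dt}\|f_t\|^2=2s(f_t)\|f_t\|^2$, and
\begin{equation}
\|f_t\|\le e^{\Delta_Lt}\|f\|,\qquad f\in E_L,\quad t\ge0.
\label{growth}
\end{equation}
This also holds for $L=\infty$. Equation~(\ref{growth}) shows that the amplification limit controls the continuation of $f$ to complex momenta.

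\subsection{Measuring devices with unlimited amplification}

We use two classical theorems \cite{DM,Poltoratski}. Krein's theorem states that $E_\infty$ is dense in $L^2(w)$ if and only if
\begin{equation}
\int\frac{\ln w(p)}{1+p^2}\,dp=-\infty .
\label{krein}
\end{equation}
The Levinson--McKean theorem states that if $w$ is monotone on a half-line on which this integral diverges, then $E_L$ is dense for every $L>0$. Denseness passes to any smaller weight, so it is enough for $w$ to have an integrable majorant of this kind.

Choose an open interval $J$ on which $w$ is bounded away from zero, and suppose that $\Delta_L<\infty$ for a finite $L$. We apply Eq.~(\ref{growth}) to $f$ and to $f^\#$, noting that $|f(p-it)|=e^{Lt}|f^\#(p+it)|$. This gives
\begin{equation}
\int_{-1}^{1}dt\int_Jdp\,|f(p+it)|^2\le C\|f\|^2 .
\label{area}
\end{equation}
Throughout, $C$ denotes a constant independent of $f$. By the mean value property, a sequence in $E_L$ that converges in $L^2(w)$ converges locally uniformly in this rectangle, and its limit is analytic on $J$. A function with a step in $J$ cannot be such a limit, so $E_L$ is not dense. Therefore
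\begin{equation}
\Delta_L=\infty\quad\text{for every $L>0$ under the Levinson--McKean condition.}
\label{LM}
\end{equation}

Suppose next that $\Delta_\infty<\infty$. The upper half of the rectangle gives $|f(z_0)|\le C\|f\|$ for all $f\in E_\infty$, where $z_0$ is a fixed interior point with $\mathrm{Im}\,z_0>0$. If Eq.~(\ref{krein}) held, then for any $x>0$ we could choose $f_n\in E_\infty$ converging to $e^{-ixp}$ in $L^2(w)$. The functions $e^{ixp}f_n-1\in E_\infty$ would tend to zero, so $f_n(z_0)\to e^{-ixz_0}$. This requires $e^{x\,\mathrm{Im}z_0}\le C$, which fails for large $x$. Therefore
\begin{equation}
\Delta_\infty=\infty\quad\text{whenever Eq.~(\ref{krein}) holds.}
\label{kreininf}
\end{equation}

\subsection{Exact amplification limit}

It remains to treat pointers for which the integral in Eq.~(\ref{krein}) converges. Put
\begin{equation}
\phi=\tfrac12\ln w,\qquad P_y(p)=\frac{y}{\pi(p^2+y^2)},\qquad
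\phi_y=P_y*\phi,\qquad \tau_y=-\partial_y\phi_y .
\end{equation}
Since $|\partial_yP_y|\le P_y/y$, we have $|\tau_y(p)|\le C(1+p^2)$, locally uniformly in $y>0$.

Let $H^2$ be the Hardy space of functions $F(p)=(2\pi)^{-1/2}\int_0^\infty u(x)e^{ixp}dx$ with $u\in L^2$, and let $\|\cdot\|_2$ be the unweighted norm. We need the following standard facts \cite{DM}. There is an outer, or minimum-phase, function $h\in H^2$ with $|h|^2=w$ almost everywhere and $|h(p+iy)|=e^{\phi_y(p)}$. The functions $h_y(p)=h(p+iy)$ converge to $h$ in $L^2$ as $y\to0$, and $h_y'\in L^2$. The products $fh$ with $f\in E_\infty$ are dense in $H^2$. By the Cauchy--Riemann equations,
\begin{equation}
\tau_y=\mathrm{Re}(-ih_y'/h_y)=\partial_p\arg h_y ,
\end{equation}
so $\tau_y$ is the group delay of the minimum-phase amplitude. It has the dimension of $q$.

Let $\mathcal D$ be the set of $F\in H^2$ with $pF\in L^2$ and $F'\in L^2$, and define
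\begin{equation}
Q_y[F]=\int\tau_y(p)|F(p)|^2dp-\int_0^\infty x|u(x)|^2dx .
\end{equation}
Let $Q_{\max}$ be the supremum of $Q_y[F]/\|F\|_2^2$ over $y>0$ and $0\neq F\in\mathcal D$. We now bound $\Delta_\infty$ by $Q_{\max}$ from both sides.

For the upper bound, assume $Q_{\max}<\infty$, take $f\in E_\infty$, and set $F=fh_y$. Then $F\in H^2$ and $F'\in L^2$, and $|\tau_y||F|^2\le|f|^2|h_y'h_y|$ is integrable. The functions $F/(1-i\epsilon p)$ belong to $\mathcal D$ and converge to $F$ in $L^2$, together with their derivatives, as $\epsilon\downarrow0$. By dominated convergence, $Q_y[F]\le Q_{\max}\|F\|_2^2$. Since $f^*if'|h_y|^2=F^*iF'-i(h_y'/h_y)|F|^2$, this inequality reads
\begin{equation}
\mathrm{Re}\int f^*if'\,|h_y|^2dp\le Q_{\max}\int|f|^2|h_y|^2dp .
\end{equation}
As $y\to0$, $|h_y|^2\to w$ in $L^1$, while $f$ and $f'$ are bounded. Hence $s(f)\le Q_{\max}$.

For the lower bound, assume $\Delta_\infty<\infty$. In terms of $F=fh$, Eq.~(\ref{growth}) becomes
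\begin{equation}
\int|F(p+it)|^2\,e^{2\phi(p)-2\phi_t(p)}\,dp\le e^{2\Delta_\infty t}\|F\|_2^2 .
\label{star}
\end{equation}
By denseness and Fatou's lemma, this holds for all $F\in H^2$. We replace $F(p)$ by $F(p-v)$, shift the integration variable, and average over $v$ with the weight $P_y(v)$. Using $e^X\ge1+X$ and $P_y*\phi_t=\phi_{y+t}$, we obtain
\begin{equation}
\int|F(p+it)|^2\left[1+2\phi_y(p)-2\phi_{y+t}(p)\right]dp\le e^{2\Delta_\infty t}\|F\|_2^2 .
\end{equation}
The two sides agree at $t=0$. For $F\in\mathcal D$, the function $(p+i)F$ is in $H^2$, so its translates by $it$ converge in $L^2$ as $t\to0$. Together with the bound on $\tau_y$, this allows differentiation at $t=0$, which gives $Q_y[F]\le\Delta_\infty\|F\|_2^2$. We have thus proved
\begin{equation}
\Delta_\infty=\sup_{y>0}\ \sup_{F\in\mathcal D,\ \|F\|_2=1}
\left[\int\tau_y|F|^2dp-\int_0^\infty x|u|^2dx\right],
\label{exact}
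\end{equation}
where the two sides may be infinite together.

Equation~(\ref{exact}) shows that the amplification limit is set by the delay of the pointer's momentum distribution. The system and its postselection no longer appear. To extract explicit bounds, put $T(y)=\sup_p\tau_y(p)$ and $T=\sup_{y>0}T(y)$. Dropping the last term of Eq.~(\ref{exact}) gives $\Delta_\infty\le T$. Conversely, insert $F=1/(p-p_0+iy)$ in Eq.~(\ref{star}). Since $|F(p+it)|^2=\pi P_{y+t}(p-p_0)/(y+t)$, Jensen's inequality gives
\begin{equation}
\frac{y}{y+t}\exp\left[2\phi_{y+t}(p_0)-2\phi_{y+2t}(p_0)\right]\le e^{2\Delta_\infty t}.
\end{equation}
Differentiating at $t=0$, we arrive at
\begin{equation}
T(y)-\frac1{2y}\le\Delta_\infty\le T\qquad\text{for every }y>0 .
\label{bounds}
\end{equation}
Note that the upper bound is related to the known fact that a bounded logarithmic derivative of the defining function makes differentiation bounded in a de Branges space \cite{Baranov}.

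\section{Model}

We apply these results to a Gaussian beam with an arbitrary degree of coherence $\mu$, known in optics as a Schell-model beam \cite{MW}:
\begin{equation}
\langle q|\rho|q'\rangle=\frac{1}{\sqrt{2\pi}\,\sigma}
\exp\left(-\frac{q^2+q'^2}{4\sigma^2}\right)\mu(q-q'),\qquad
\mu(x)=\int e^{ixp}\,d\nu(p).
\label{schell}
\end{equation}
This is the state of a pure beam of rms width $\sigma$ after random momentum kicks with probability distribution $\nu$. The kicks may come from collisions, a diffuser, or a turbulent medium. By Bochner's theorem, every continuous degree of coherence has this form. The Wigner function is even in $q$, so $\bar q=0$, and
\begin{equation}
w=G*\nu,\qquad G(p)=\sqrt{2/\pi}\,\sigma\,e^{-2\sigma^2p^2}.
\end{equation}

The pointer of Ref.~\cite{Cho} is the case of Gaussian $\mu$. In the notation of that paper, its momentum density is a Gaussian of variance $1/w_c^2$. Other important cases have $\mu(x)=\exp(-|x/\ell|^\alpha)$ with $0<\alpha<2$. The value $\alpha=1$ corresponds to Lorentzian kicks, and $\alpha=5/3$ to Kolmogorov turbulence \cite{Fried}.

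Whatever $\nu$ is, $w(p)e^{2\sigma^2p^2}$ is a positive mixture of exponentials in $p$, and is therefore log-convex. Consequently
\begin{equation}
\phi''\ge-2\sigma^2,\qquad
D(p,t)\equiv2\phi(p)-\phi(p+t)-\phi(p-t)\le2\sigma^2t^2 .
\label{semi}
\end{equation}

\section{Results and analysis}

\subsection{Characterizing the measuring device by its delay}

Assume that the integral in Eq.~(\ref{krein}) converges for the beam of Eq.~(\ref{schell}). From the definition of $P_\epsilon$,
\begin{equation}
\frac{\phi(p)-\phi_\epsilon(p)}{\epsilon}=\frac1\pi\int_0^\infty\frac{D(p,t)}{t^2+\epsilon^2}\,dt .
\label{diffq}
\end{equation}
As $\epsilon\to0$, this tends to the Kramers--Kronig integral
\begin{equation}
\tau(p)=\frac1{2\pi}\int_0^\infty\ln\left[\frac{w(p)^2}{w(p+t)\,w(p-t)}\right]\frac{dt}{t^2}.
\label{KK}
\end{equation}
We may also convolve Eq.~(\ref{diffq}) with $P_y$ before taking the limit. The positive and negative parts of $D$ then converge monotonically. The positive part has a finite limit, by Eq.~(\ref{semi}) for $t\le1$ and by the integrability of $\phi/(1+p^2)$ for $t>1$. Hence $\tau_y=P_y*\tau$. Since $\tau(p)$ is also the limit of $\epsilon^{-1}\int_0^\epsilon\tau_y(p)\,dy$, we have $T=\sup_p\tau(p)$.

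The function $\phi_y(p)$ is harmonic and inherits Eq.~(\ref{semi}), so
\begin{equation}
\partial_y\tau_y=\partial_p^2\phi_y\ge-2\sigma^2 .
\label{drift}
\end{equation}
Applying Eq.~(\ref{bounds}) at the height $y+y'$ gives $\Delta_\infty\ge T(y')-2\sigma^2y-1/(2y)$ for all $y,y'>0$. With $y=1/(2\sigma)$, this yields
\begin{equation}
\sup_p\tau(p)-2\sigma\le\Delta_\infty\le\sup_p\tau(p).
\label{twosigma}
\end{equation}
Equations~(\ref{kreininf}) and (\ref{twosigma}) give a complete criterion for these beams. The limit $\Delta_\infty$ is finite if and only if the integral in Eq.~(\ref{krein}) converges and the delay in Eq.~(\ref{KK}) is bounded above.

If $\tau$ is bounded on both sides, Eq.~(\ref{exact}) simplifies. Let $Q_0$ be the form with $\tau$ in place of $\tau_y$. Each $Q_y[F]$ is an average of $Q_0$ over translates of $F$, and $Q_y[F]\to Q_0[F]$ as $y\to0$. Thus $\Delta_\infty$ is the top of the spectrum of the self-adjoint operator
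\begin{equation}
u(x)\mapsto\int_0^\infty\hat\tau(x-x')\,u(x')\,dx'-x\,u(x),\qquad
\hat\tau(x)=\int\tau(p)e^{-ipx}\frac{dp}{2\pi},
\end{equation}
on $L^2(0,\infty)$, with $\hat\tau$ understood as a distribution.

\subsection{Threshold between limited and unlimited amplification}

A Gaussian momentum density satisfies the Levinson--McKean condition. By Eq.~(\ref{LM}), the pointer of Ref.~\cite{Cho} therefore allows unlimited amplification at every coupling strength, however short its coherence length, provided that enough levels are available.

Consider instead kicks whose density lies between two positive multiples of $e^{-\Omega(|p|)}$, where $\Omega$ is concave and nondecreasing with $\Omega(0)=0$. Such an $\Omega$ obeys $|\Omega(|p+t|)-\Omega(|p|)|\le\Omega(|t|)$. It follows that $w=G*\nu$ is also comparable to $e^{-\Omega(|p|)}$, and that $D(p,t)\le\Omega(t)+C$. If $\int_1^\infty\Omega(p)\,p^{-2}dp$ converges, Eqs.~(\ref{semi}), (\ref{KK}), and (\ref{twosigma}) give
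\begin{equation}
\Delta_L\le\Delta_\infty\le\frac1\pi\int_0^\infty\min\{2\sigma^2t^2,\ \Omega(t)+C\}\,\frac{dt}{t^2}<\infty .
\label{finite}
\end{equation}
If it diverges, Eq.~(\ref{LM}) gives $\Delta_L=\infty$ for every $L>0$. In this class, then, the limit is either infinite at all coupling strengths or bounded uniformly in the coupling. Tails $e^{-|p|^\beta}$ with $\beta<1$ and all power laws are limited, while exponential tails are not. A similar change of behavior at exponential weights is known for Markov--Bernstein inequalities for polynomials \cite{Nevai}.

Note that $\Delta_L$ depends only on $w$. For $\Omega(p)=\sqrt p$, the pure pointer $g=\sqrt w$ has full support and finite momentum moments of all orders, yet its shift is bounded for all systems. Full support is therefore not sufficient for the unlimited amplification proposed in Ref.~\cite{Pang}.

Equation~(\ref{twosigma}) determines the limit asymptotically when it is large compared with $\sigma$. As an example, let only a fraction $\epsilon$ of the particles be kicked, with a density comparable to $(1+|p|)^{-1-\alpha}$, $\alpha>0$. Then $w=(1-\epsilon)G+\epsilon b$, where $b$ is the momentum density of the kicked particles. We keep $\sigma$ and $b$ fixed and put $\Lambda=\ln(1/\epsilon)$ and $p_*^2=\Lambda/(2\sigma^2)$. For small $\epsilon$, the term $\epsilon b$ dominates when $|p|>2p_*$, and $\ln b=O(\ln\Lambda)$ when $|p|\le2p_*$. Hence
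\begin{equation}
\phi=\tfrac12\ln(\epsilon b)+\sigma^2\max\{p_*^2-p^2,0\}+e(p),\qquad \sup|e|=O(\ln\Lambda).
\end{equation}

The delay is linear in $\phi$, so the three terms can be treated separately. The first contributes at most $O(1)$, by Eq.~(\ref{finite}). Its contribution to $\tau_y(0)$ is also bounded below for $\sigma y\ge1$, because $|\partial_yP_y|\le P_y/y$. The second has $D(p,t)\le2\sigma^2\min\{t^2,p_*^2\}$, with equality at $p=0$. It therefore contributes at most $4\sigma^2p_*/\pi$ everywhere and, by Eq.~(\ref{drift}), at least $4\sigma^2p_*/\pi-2\sigma^2y$ to $\tau_y(0)$. The third contributes at most $\sup|e|/y$ in modulus.

We now take $\sigma y=\sqrt{\ln\Lambda}$. These estimates control the delay at heights $y$ and above, and Eq.~(\ref{drift}) shows that smaller heights add at most $2\sigma^2y$. Equation~(\ref{bounds}) then gives
\begin{equation}
\Delta_\infty=\frac{2\sigma}{\pi}\sqrt{2\ln(1/\epsilon)}+O\!\left(\sqrt{\ln\ln(1/\epsilon)}\right).
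\label{sqrtlog}
\end{equation}
Thus any nonzero scattered fraction makes the limit finite, and the leading term does not depend on $\alpha$.

\subsection{Exponential decoherence at any coupling strength}

Let $\mu(x)=e^{-|x|/\ell}$. By Eq.~(\ref{mono}), every pointer that has suffered this decoherence obeys $\Delta_L\le\Delta_L[\nu]$, where $\nu$ is the Lorentzian. The bound is approached by wide beams, since for each fixed $f$ the value $s(f)$ tends to its value for $w=\nu$ as $\sigma\to\infty$. We therefore take $w=\nu$, and measure lengths in units of $\ell$.

Given $f\in E_L$, put $v(x)=\sum_kc_ke^{-|x-x_k|}$, so that $v-v''=2\sum_kc_k\delta(x-x_k)$. For real $\lambda$,
\begin{eqnarray}
2\lambda\|f\|^2-2\,\mathrm{Re}\langle f,if'\rangle
&=&2\,\mathrm{Re}\sum_k(\lambda+x_k)\,c_k\,v(x_k)^*
=\int_{-\infty}^\infty(\lambda+x)\left(|v'|^2+|v|^2\right)dx\nonumber\\
&=&\int_0^L(\lambda+x)\left(|v'|^2+|v|^2\right)dx
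+\left(\lambda-\tfrac12\right)|v(0)|^2+\left(\lambda+L+\tfrac12\right)|v(L)|^2 .
\label{form}
\end{eqnarray}
We integrated by parts, used $\mathrm{Re}\int v^*v'dx=0$, and evaluated the exponential tails of $v$ outside $[0,L]$. The functions $v$ are dense in the Sobolev space $W^{1,2}(0,L)$, because $e^{-|x-x'|}$ is its reproducing kernel for the squared norm $\frac12[\int_0^L(|v'|^2+|v|^2)dx+|v(0)|^2+|v(L)|^2]$. Hence $\lambda\ge\Delta_L$ if and only if the last line of Eq.~(\ref{form}) is nonnegative on this whole space.

For $\lambda>0$ the form is positive when $v(0)=0$, so only its minimum $m(\lambda)$ under the condition $v(0)=1$ matters. This minimum is continuous and strictly increasing in $\lambda$. It is positive at $\lambda=1/2$, and it is negative for small $\lambda$ because Eq.~(\ref{qubit}) gives $\Delta_L>0$. Thus $\Delta_L$ is its unique zero. The minimizer satisfies
\begin{equation}
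[(\lambda+x)v']'=(\lambda+x)v,\qquad (\lambda+L)v'(L)+\left(\lambda+L+\tfrac12\right)v(L)=0,
\end{equation}
and $m(\lambda)=-\lambda v'(0)+\lambda-\frac12$. In terms of modified Bessel functions, $v\propto K_0(\lambda+x)+BI_0(\lambda+x)$. The condition at $x=L$ gives $B=B_-(\lambda+L)$, and $m=0$ gives $B=B_+(\lambda)$, where
\begin{equation}
B_\pm(z)=\frac{zK_1(z)+(\pm z-\frac12)K_0(z)}{zI_1(z)-(\pm z-\frac12)I_0(z)} .
\end{equation}
Restoring $\ell$, we find that $\Delta_L$ is the unique root in $(0,\ell/2)$ of
\begin{equation}
B_+\!\left(\frac{\Delta_L}{\ell}\right)=B_-\!\left(\frac{\Delta_L+L}{\ell}\right).
\label{bessel}
\end{equation}

As $L\to\infty$ the right side vanishes, so $\lambda=\Delta_\infty/\ell$ solves $\lambda K_1(\lambda)=(\frac12-\lambda)K_0(\lambda)$. The small-argument series of $K_0$ and $K_1$ give $\Delta_\infty\approx0.098\,\ell$. No system can therefore move such a pointer, on average, by more than a tenth of a coherence length beyond its eigenvalues.

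\subsection{Weak coupling with power-law tails}

We finally take the AAV limit $L\to0$, optimizing over all systems first. Let $w$ be continuous and positive, with
\begin{equation}
|p|^{1+\alpha}w(p)\to\kappa>0\quad\text{as }p\to\pm\infty,\qquad\alpha>0 .
\end{equation}
Write $\|f\|_\alpha^2=\int|f|^2(1+|p|)^{-1-\alpha}dp$, which is comparable to $\|f\|^2$. For $f\in E_L$, the function $f(z)/(z+i)^{(1+\alpha)/2}$ is in $H^2$, so its norm on a horizontal line does not exceed its norm on the real axis. The same applies to $f^\#$. Hence, for all real $y$,
\begin{equation}
\int\frac{|f(p+iy)|^2\,dp}{(1+|y|+|p|)^{1+\alpha}}\le Ce^{2L|y|}\|f\|_\alpha^2 .
\label{lines}
\end{equation}
Cauchy's estimate bounds $|f'(p)|^2$ by $CR^{-4}$ times the area integral of $|f|^2$ over the disk of radius $R$ about $p$. Integrating over $p$ and using Eq.~(\ref{lines}), we obtain for $R\ge1/2$
\begin{equation}
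\int_{|p|>2R}\frac{|f'(p)|^2\,dp}{(1+|p|)^{1+\alpha}}\le\frac{C\,e^{2LR}}{R^2}\|f\|_\alpha^2 .
\label{tail}
\end{equation}
Here the constants depend only on $\alpha$.

Choose $L_n\to0$ and $f_n\in E_{L_n}$ with $\|f_n\|=1$ and $s(f_n)\to\lim_{L\to0}\Delta_L$. By Eq.~(\ref{lines}), a subsequence converges locally uniformly to an entire function $\Pi$, which obeys the same bound with $L=0$. It thus has polynomial growth and is a polynomial. Since $\|\Pi\|\le1$, its degree is less than $\alpha/2$. By Eq.~(\ref{tail}), the region $|p|>2R$ contributes at most $C/R$ to $\langle f_n,if_n'\rangle$ as $n\to\infty$. Therefore $s(f_n)\to\mathrm{Re}\langle\Pi,i\Pi'\rangle$, which cannot exceed the (nonnegative) maximum of $s$ over these polynomials.

Conversely, let $\Pi$ be any polynomial of degree $j<\alpha/2$. Then $\Pi[(e^{i\eta p}-1)/(i\eta)]$ is a $(j+1)$-level element of $E_{j\eta}$. Its value of $s$ tends to $s(\Pi)$ as $\eta\to0$, by dominated convergence. We conclude that
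\begin{equation}
\lim_{L\to0}\Delta_L=\max_{\deg\Pi<\alpha/2}s(\Pi).
\label{poly}
\end{equation}
The right side is the finite eigenvalue problem of Ref.~\cite{Pang} for $\lceil\alpha/2\rceil$ levels. Equation~(\ref{poly}) shows that any further levels are useless at weak coupling. For $2<\alpha\le4$ the limit is $1/(2\sigma_p)$, where $\sigma_p$ is the rms momentum spread. For $\alpha\le2$ it is zero.

For $\alpha<2$ we can also find the rate. Define $\ell$ by $\ell^{-\alpha}=\kappa\int(1-\cos p)|p|^{-1-\alpha}dp$. This agrees with the length $\ell$ in $\mu=\exp(-|x/\ell|^\alpha)$, for any beam width. Put $\xi=Lp$ and $f=f_0+r(\xi)$, where $f_0=f(0)$, $r\in E_1$, and $r(0)=0$, and let
\begin{equation}
N^2=\int|r(\xi)|^2|\xi|^{-1-\alpha}d\xi,\qquad n^2=\kappa L^\alpha N^2 .
\end{equation}
Equations~(\ref{lines}) and (\ref{tail}), applied to $r$, give $|r'|,|r''|\le CN$ on $[-1,1]$ and $\int_{|\xi|>1}|r'|^2|\xi|^{-1-\alpha}d\xi\le CN^2$. In particular, $|r|\le CN|\xi|$ on $[-1,1]$.

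The density $w_L(\xi)=w(\xi/L)/L$ is at most $CL^\alpha|\xi|^{-1-\alpha}$. Its mass outside $[-1,1]$ is $O(L^\alpha)$, and $\int_{-1}^1|\xi|w_L\,d\xi=o(L^{\alpha/2})$ because $\alpha/2<\min\{\alpha,1\}$. Splitting each integral at $|\xi|=1$, and using the Schwarz inequality on the outer part, we find uniformly in $r$
\begin{equation}
\int r\,w_L\,d\xi=o(1)\,n,\qquad
\int r'w_L\,d\xi=r'(0)+o(1)\,N,\qquad
\int r^*r'w_L\,d\xi=o(L^{\alpha/2})\,N^2 .
\end{equation}
Moreover, $\int|r|^2w_L\,d\xi=[1+o(1)]\,n^2$. Indeed, for $|\xi|>KL$ the ratio of $w_L$ to $\kappa L^\alpha|\xi|^{-1-\alpha}$ is uniformly close to one when $K$ is large. For fixed $K$, the region $|\xi|\le KL$ contributes only $O(L^2)N^2$ to either side. Collecting these estimates gives, uniformly in $f$,
\begin{equation}
\frac{s(f)}{L}=[1+o(1)]\,\frac{\mathrm{Re}[if_0^*\,r'(0)]}{|f_0|^2+n^2}+o(L^{-\alpha/2}).
\end{equation}
The maximum of the fraction over $f_0$ is $|r'(0)|/(2n)$.

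To maximize over $r$, write $r=\sum_kc_ke^{ix_k\xi}$ with $x_k\in[0,1]$ and $\sum_kc_k=0$. Then $|r'(0)|=|\sum_kc_kx_k|$, and
\begin{equation}
n^2=-\left(\frac L\ell\right)^\alpha\sum_{j,k}c_j^*c_k|x_j-x_k|^\alpha
=2\left(\frac L\ell\right)^\alpha\mathbb E\Big|\sum_kc_kZ(x_k)\Big|^2 ,
\end{equation}
where $Z$ is fractional Brownian motion with $Z(0)=0$ and $\mathbb E|Z(x)-Z(x')|^2=|x-x'|^\alpha$. The constraint on $\sum_kc_k$ can be dropped, since the coefficient at $x=0$ affects neither quantity. We use the following result from drift estimation \cite{NVV}. The closed linear span of $\{Z(x):0\le x\le1\}$ contains a variable $M$ with $\mathbb E[MZ(x)]=x$ on $[0,1]$ and $\mathbb EM^2=1/V_\alpha$, where
\begin{equation}
V_\alpha=\frac{\alpha\,\Gamma(3-\alpha)\,\Gamma\!\left(\frac{1+\alpha}2\right)}{\Gamma\!\left(\frac{3-\alpha}2\right)} .
\end{equation}
By the Schwarz inequality, $|\sum_kc_kx_k|^2\le V_\alpha^{-1}\,\mathbb E|\sum_kc_kZ(x_k)|^2$, and equality is approached by approximating $M$. Therefore
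\begin{equation}
\Delta_L=[1+o(1)]\,\frac{L}{\sqrt{8V_\alpha}}\left(\frac\ell L\right)^{\alpha/2},\qquad 0<\alpha<2,\quad L\to0 .
\label{stable}
\end{equation}

Equation~(\ref{stable}) shows that the best amplification factor, $2\Delta_L/L$ to leading order, grows only as $(\ell/L)^{\alpha/2}$. For Gaussian coherence, two levels already give a factor proportional to $1/L$. The independence of the maximal shift from the coupling, found in Ref.~\cite{Pang} under an expansion in momentum moments, thus fails for these pointers. The two-level formula, Eq.~(\ref{qubit}), gives Eq.~(\ref{stable}) with $V_\alpha$ replaced by one. Since $V_1=1$, two levels are asymptotically optimal for exponential decoherence. For Kolmogorov turbulence $V_{5/3}\approx0.98$, so any number of additional levels gains only about one percent.

\section{Conclusion}

In conclusion, we have determined how far postselection can displace a pointer in an arbitrary mixed state of finite spread, when neither the system nor the coupling is restricted. The limit depends only on the momentum distribution, cannot increase under random momentum kicks, and is given by an exact variational formula. For a partially coherent Gaussian beam it lies within $2\sigma$ of the maximal minimum-phase delay. Whether the amplification is limited is decided by the tails of the momentum distribution, so two pointers with the same width and coherence length can behave entirely differently.

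The results concern the mean position of the pointer. We have not bounded the position of its peak, and we make no claim about the postselection probability or the estimation precision. At a fixed finite coupling, an explicit formula for a general pointer also remains to be found. Since the limit is computed from the far-field intensity alone, it can be evaluated for a given optical or matter-wave beam before the measured system is chosen, provided that the tails of that intensity are known.

\end{document}
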